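\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ca}{\mathbf C}
\newcommand{\lten}{\overset{\mathbf L}{\otimes}}
\newcommand{\RHom}{\mathbf R\mathrm{Hom}}
\newcommand{\gdim}{\underline{\dim}_{\,t}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tria}{Tria}
\DeclareMathOperator{\cd}{cd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Cartan determinants and recollements of derived module categories}
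\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which invariants of the Cartan matrix can be computed along recollements of unbounded derived categories of finite-dimensional algebras. In general, only the number of simple modules can. The Cartan determinant of the middle term may be positive, zero or negative while the outer terms stay fixed, and the Jordan--H\"older property fails even for the product of the Cartan determinants of the simple factors. The examples come from a negative intersection multiplicity in commutative algebra.

For a positively graded middle term, in contrast, the Cartan determinant is multiplicative along every recollement. This yields a numerical criterion for derived simplicity. We also show that indecomposable positively graded symmetric algebras have no non-trivial stratifying ideals.
\end{abstract}

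\maketitle
\tableofcontents

\section{Introduction}

A recollement of derived module categories splits an algebra $A$ into two algebras $B$ and $C$. Repeating the process gives a stratification, whose factors are derived simple. Angeleri H\"ugel, Koenig, Liu and Yang \cite{AKLY} studied this process for finite-dimensional algebras. They proved that the number $r(A)$ of simple modules equals $r(B)+r(C)$, and they found an algebra having two stratifications with different factors.

After $r(A)$, the first numerical derived invariant is the Cartan determinant $\cd(A)$. Qin and Han \cite{QH} proved
\begin{equation}\label{mult}
\cd(A)=\cd(B)\cdot\cd(C)
\end{equation}
for recollements lying in a ladder of height two. By \cite[Propositions 3.2 and 4.11]{AKLY}, this covers the recollements that restrict to $\D^-(\Mod)$. There is also evidence for \eqref{mult} beyond that case. Neither of the two recollements in \cite[Example 7.6]{AKLY} restricts to $\D^-(\Mod)$. Their outer terms are local algebras, of dimensions $1,4$ and $2,2$, and the two products agree. So three of the questions raised in \cite{AKLY} have natural numerical forms.
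\begin{itemize}
\item[(1)] Which functions of the Cartan matrix are additive along all recollements?
\item[(2)] Is the product of the Cartan determinants of the factors independent of the stratification?
\item[(3)] Can derived simplicity be detected by the Cartan matrix?
\end{itemize}

We work over an algebraically closed field $k$. Question (1) is answered by the following combination of Theorems \ref{t:anydet} and \ref{t:rank}.

\smallskip
\noindent{\bf Theorem I.} {\it
\begin{itemize}
\item[(a)] There is a commutative local algebra $\Lambda$ such that every integer multiple of $\dim\Lambda$ is the Cartan determinant of an algebra $A$ for which $\D(\Mod A)$ is a recollement of $\D(\Mod k)$ and $\D(\Mod\Lambda)$.
\item[(b)] Let $f$ be a function from finite-dimensional algebras to an abelian group that depends only on the Cartan matrix. If $f(A)=f(B)+f(C)$ for all recollements, then $f(A)=r(A)f(k)$ for all $A$.
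\end{itemize}}

\smallskip
Earlier failures of the derived Jordan--H\"older theorem are due to Chen and Xi \cite{CX} for infinite-dimensional algebras, to \cite{AKLY} for finite-dimensional ones, and to Kalck \cite{Ka} for quasi-hereditary ones. The examples of \cite{AKLY} and \cite{Ka} are compatible with a positive answer to Question (2). Theorem \ref{t:JH} shows that the answer is negative.

\smallskip
\noindent{\bf Theorem II.} {\it There is an algebra with two simple modules having two stratifications, with local factors $B,C$ and $B',C'$, such that $\dim B\cdot\dim C\ne\dim B'\cdot\dim C'$.}

\smallskip
Both theorems rest on the module of Dutta, Hochster and McLaughlin \cite{DHM}, which has a negative intersection multiplicity with a plane on a quadric cone. We use it to construct $\Tor$-independent modules over a finite-dimensional algebra whose tensor product has an unexpected dimension.

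A grading rules this behaviour out. The next statement collects Theorem \ref{t:graded}, Corollary \ref{c:simple} and Proposition \ref{p:symmetric}. Its proof uses graded Cartan matrices, in the spirit of Wilson \cite{Wi}.

\smallskip
\noindent{\bf Theorem III.} {\it Let $A=\bigoplus_{w\ge0}A_w$ be a graded algebra such that $A_0$ has finite global dimension.
\begin{itemize}
\item[(a)] Formula \eqref{mult} holds for every recollement of $\D(\Mod A)$.
\item[(b)] If $r(A)=2$ and the graded Cartan determinant of $A$ takes a value $\le0$ at some positive real number, then $A$ is derived simple.
\item[(c)] If $A$ is indecomposable and symmetric and $A_0$ is semisimple, then $A$ has no non-trivial stratifying ideal.
\end{itemize}}

\smallskip
In (a), the recollement need not be compatible with the grading or restrict to any smaller derived category. Part (b) answers Question (3) positively for a class of graded algebras, and by Theorem I(a) it has no ungraded analogue. Part (c) complements the derived simplicity of blocks of group algebras, proved by Liu and Yang \cite{LY}. It also needs the grading: Chen, Fang and Xi \cite{CFX} showed that the ungraded statement is equivalent to Tachikawa's second conjecture for symmetric algebras, and that conjecture has been disproved \cite{OA}.

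We do not settle the main open problem about Cartan determinants, which asks whether $\cd(A)=1$ whenever $A$ has finite global dimension. For recent progress see \cite{En,CG}. The algebras in Theorems I and II have infinite global dimension, as they must by Theorem III(a).

Section \ref{s:prelim} recalls what is needed about recollements. Section \ref{s:modules} constructs the $\Tor$-independent modules, which are used in Sections \ref{s:invariants} and \ref{s:JH} to prove Theorems I and II. Section \ref{s:graded}, on graded algebras, does not depend on these three sections.

\section{Recollements and Cartan matrices}\label{s:prelim}

Algebras are basic and finite-dimensional over $k$. Modules are right modules unless stated otherwise.

\subsection{Cartan matrices}
Let $e_1,\dots,e_n$ be a complete set of primitive orthogonal idempotents of $A$, where $n=r(A)$, and put $P_i=e_iA$. The \emph{Cartan matrix} $\Ca_A$ has entries
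\[
(\Ca_A)_{ij}=\dim\Hom_A(P_i,P_j)=\dim e_jAe_i,
\]
and $\cd(A)=\det\Ca_A$. Thus $\cd(A)=\dim A$ for a local algebra. If $A$ has finite global dimension, then $\cd(A)=\pm1$ by Eilenberg's theorem \cite{Ei}.

\subsection{Recollements}\label{ss:rec}
A \emph{recollement of $A$ by $B$ and $C$} means a recollement \cite{BBD}
\begin{equation}\label{R}\tag{$R$}
\D(\Mod B)\xrightarrow{\ i_*\ }\D(\Mod A)\xrightarrow{\ j^*\ }\D(\Mod C).
\end{equation}
We write $i^*$ and $j_!$ for the left adjoints of $i_*$ and $j^*$. The following facts are taken from \cite[Section 2.2.2, and Proposition 6.5 with its proof]{AKLY}.
\begin{itemize}
\item[(R1)] The object $T=j_!(C)$ is compact, has endomorphism algebra $C$, and has no self-extensions in non-zero degrees. The image of $j_!$ is the localising subcategory $\Tria T$, and the image of $i_*$ is $T^\perp$.
\item[(R2)] The object $i_*(B)$ lies in $\D^b(\modu A)$.
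\item[(R3)] We have $r(A)=r(B)+r(C)$. There is an object $U$ with $i^*(U)\cong B$ such that $T\oplus U$ is a basic silting object of $K^b(\proj A)$.
\end{itemize}
Here \emph{silting} means that the object generates $K^b(\proj A)$ as a thick subcategory and has no self-extensions in positive degrees.

An algebra is \emph{derived simple} if $B=0$ or $C=0$ in each of its recollements. By (R3), local algebras are derived simple. If $r(A)=2$, then every non-trivial recollement of $A$ has local outer terms, and so is a stratification.

For an idempotent $e$, the ideal $AeA$ is \emph{stratifying} if multiplication gives an isomorphism $Ae\lten_{eAe}eA\to AeA$. Equivalently, the map
\begin{equation}\label{strat}
(1-e)Ae\lten_{eAe}eA(1-e)\longrightarrow(1-e)AeA(1-e)
\end{equation}
is an isomorphism. In that case $A$ has a recollement by $A/AeA$ and $eAe$; see \cite[Section 2.2.3]{AKLY}.

\section{Tor-independent modules}\label{s:modules}

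Let $\Lambda$ be a commutative local algebra. Two finitely generated $\Lambda$-modules $M$ and $N$ are \emph{$\Tor$-independent} if $\Tor^\Lambda_i(M,N)=0$ for all $i>0$. For such a pair, define the \emph{defect}
\[
\delta(M,N)=\dim(M\otimes_\Lambda N)-\frac{\dim M\cdot\dim N}{\dim\Lambda}.
\]
It is additive for direct sums in each variable, and it vanishes if $M$ is free. To produce non-zero defects we use the following result.

\begin{thm}[Dutta--Hochster--McLaughlin \cite{DHM}]\label{t:DHM}
Let $R$ be the localisation of $k[x,y,u,v]/(xy-uv)$ at the origin, and let $Q=R/(x,u)$. There is an $R$-module $N$ of finite length and finite projective dimension such that
\[
\sum_i(-1)^i\dim\Tor_i^R(Q,N)=-1.
\]
\end{thm}

\begin{prop}\label{p:defect}
There are a commutative local algebra $\Lambda$ and $\Lambda$-modules $N$, $M_+$, $M_-$ such that $M_\pm$ and $N$ are $\Tor$-independent, $\dim\Lambda$ divides $\dim M_\pm$, and $\delta(M_\pm,N)=\pm1$.
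\end{prop}

\begin{proof}
Take $R$, $Q$ and $N$ from Theorem \ref{t:DHM}. The ring $R$ is Cohen--Macaulay of dimension three. Hence $N$ has projective dimension three, and its annihilator contains a regular sequence $f_1,f_2,f_3$. Put $\Lambda=R/(f_1,f_2,f_3)$. This is a finite-dimensional local algebra, and $N$ is a $\Lambda$-module.

Consider the complex $K=Q\lten_R\Lambda$. It is computed by the Koszul complex of $f_1,f_2,f_3$ on $Q$, so its homology lies in degrees $0,\dots,3$. By Serre's theorem \cite[Chapter IV]{Se}, its Euler characteristic is the three-dimensional multiplicity of $Q$ with respect to $(f_1,f_2,f_3)$. This is zero, since $Q$ has Krull dimension two. Moreover,
\[
K\lten_\Lambda N\cong Q\lten_RN.
\]
So $K\lten_\Lambda N$ has homology in degrees $0,\dots,3$ and Euler characteristic $-1$.

Choose a resolution $\cdots\to F_1\to F_0$ of $K$ by free $\Lambda$-modules of finite ranks $b_i$. For $g\ge3$, let $M_g$ be the cokernel of $F_{g+1}\to F_g$. Then $F_{\ge g}$ is a free resolution of $M_g$, and therefore
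\[
\Tor_i^\Lambda(M_g,N)=H_{g+i}(K\lten_\Lambda N)=0\qquad(i>0).
\]
The complex $0\to M_g\to F_{g-1}\to\cdots\to F_0\to0$ has the same homology as $K$. Its tensor product with $N$ has the same homology as $K\lten_\Lambda N$. With $b=\sum_{i<g}(-1)^ib_i$, taking Euler characteristics gives
\[
b\dim\Lambda+(-1)^g\dim M_g=0,\qquad
b\dim N+(-1)^g\dim(M_g\otimes_\Lambda N)=-1.
\]
Thus $\dim\Lambda$ divides $\dim M_g$, and $\delta(M_g,N)=(-1)^{g+1}$. Take $M_+=M_3$ and $M_-=M_4$.
\end{proof}

In the next two sections, $\Lambda$, $N$ and $M_\pm$ are as in Proposition \ref{p:defect}, and $\ell=\dim\Lambda$.

\section{Additive invariants}\label{s:invariants}

\subsection{A gluing construction}
Let $B$ be an algebra with vertices $1,\dots,n$, and fix two vertices $i,j$, which may coincide. Let $M$ be a $\Lambda$-module that is $\Tor$-independent of $N$.

Let $B$ act on $M$ from the left through the homomorphism $B\to k$ belonging to $i$. Let it act on $N$ from the right through the homomorphism belonging to $j$. Then $M\otimes_\Lambda N$ is a $B$-bimodule, and we put
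\[
A(B,M)=\begin{pmatrix}\Lambda&N\\ M&B\ltimes(M\otimes_\Lambda N)\end{pmatrix}.
\]
The product $M\times N\to M\otimes_\Lambda N$ is the canonical map. The product $N\times M\to\Lambda$ is zero, and $M\otimes_\Lambda N$ acts by zero on $M$ and on $N$. This defines a basic algebra with $n+1$ simple modules.

\begin{lemma}\label{l:glue}
The algebra $A(B,M)$ has a recollement by $B$ and $\Lambda$. Its Cartan matrix is
\[
\begin{pmatrix}
\ell&(\dim M)\,\varepsilon_i^{\mathsf T}\\[2pt]
(\dim N)\,\varepsilon_j&\ \Ca_B+\dim(M\otimes_\Lambda N)\,\varepsilon_j\varepsilon_i^{\mathsf T}
\end{pmatrix},
\]
where $\varepsilon_1,\dots,\varepsilon_n$ are the standard column vectors.
\end{lemma}

\begin{proof}
Write $A=A(B,M)$, and let $e$ be the identity element of $\Lambda$. The map \eqref{strat} is $M\lten_\Lambda N\to M\otimes_\Lambda N$, which is an isomorphism. So $AeA$ is stratifying, with $eAe=\Lambda$ and $A/AeA=B$. The Cartan matrix is read off from the definition.
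\end{proof}

\subsection{The Cartan determinant}

\begin{thm}\label{t:anydet}
For each $d\in\Z$ there is an algebra $A$ with $\cd(A)=d\ell$ that has a recollement by $k$ and $\Lambda$.
\end{thm}

\begin{proof}
By Lemma \ref{l:glue},
\[
\cd A(k,M)=\ell\bigl(1+\dim(M\otimes_\Lambda N)\bigr)-\dim M\dim N=\ell\bigl(1+\delta(M,N)\bigr).
\]
Taking for $M$ a direct sum of copies of $M_+$ or of $M_-$ gives every integer value of $\delta(M,N)$.
\end{proof}

Formula \eqref{mult} would allow only $d=1$. The case $d=0$ has a consequence for singularity categories. The Grothendieck group of $\D^b(\modu A)/K^b(\proj A)$ is the cokernel of $\Ca_A$. It is therefore infinite for the middle term of this recollement, although it is $0$ and $\Z/\ell$ for the outer terms.

\subsection{Other functions of the Cartan matrix}

\begin{thm}\label{t:rank}
Let $f$ be a function from algebras to an abelian group, taking equal values on algebras with equal Cartan matrices. Suppose that $f(A)=f(eAe)+f(A/AeA)$ for every stratifying ideal $AeA$. Then $f(A)=r(A)f(k)$ for all $A$.
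\end{thm}

\begin{proof}
Let $B$ and $B'$ be algebras with $\Ca_{B'}=\Ca_B+\varepsilon_j\varepsilon_i^{\mathsf T}$. Write $\dim M_+=s\ell$. Then $M_+$ and the free module $\Lambda^s$ have the same dimension, whereas
\[
\dim(M_+\otimes_\Lambda N)=\dim(\Lambda^s\otimes_\Lambda N)+1.
\]
By Lemma \ref{l:glue}, the algebras $A(B,M_+)$ and $A(B',\Lambda^s)$ have the same Cartan matrix. Hence $f(B)+f(\Lambda)=f(B')+f(\Lambda)$, and so $f(B)=f(B')$.

The Cartan matrices of size $n$ are exactly the non-negative integer matrices with positive diagonal, since each of these is realised by an algebra with radical square zero. Each of them is obtained from the identity matrix by raising entries by one, a step at a time. Therefore $f(A)=f(k^n)=nf(k)$ whenever $r(A)=n$.
\end{proof}

Conversely, $r$ is additive along all recollements by (R3). This proves Theorem I.

\section{The derived Jordan--H\"older theorem}\label{s:JH}

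Let $M$ be a $\Lambda$-module that is $\Tor$-independent of $N$. Consider the trivial extensions $\Lambda_1=\Lambda\ltimes M$ and $\Lambda_2=\Lambda\ltimes N$, and the algebra
\[
E=\Lambda\oplus M\oplus N\oplus(M\otimes_\Lambda N).
\]
In $E$, the subalgebra $\Lambda$ is central and $m\cdot n=m\otimes n$ for $m\in M$ and $n\in N$. All other products between the last three summands are zero; in particular $N\cdot M=0$. The algebras $\Lambda_1$, $\Lambda_2$ and $E$ are local, and the first two are subalgebras of the third.

The subspaces
\[
I=N\oplus(M\otimes_\Lambda N),\qquad J=M\oplus(M\otimes_\Lambda N)
\]
are ideals of $E$, with $E/I=\Lambda_1$, $E/J=\Lambda_2$ and $IJ=0$. Since $IJ=0$, the matrices with first row zero and second row in $J$ form an ideal of
$\left(\begin{smallmatrix}E&I\\E&E\end{smallmatrix}\right)$. Let
\[
A=\begin{pmatrix}E&I\\ \Lambda_2&\Lambda_2\end{pmatrix}
\]
be the factor algebra, with diagonal idempotents $e_1$ and $e_2$. It is basic and has two simple modules. For $\Lambda=M=N=k$, the same construction gives the algebra of \cite[Example 7.6]{AKLY}, on which it is modelled.

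\begin{prop}\label{p:two}
Both $Ae_1A$ and $Ae_2A$ are stratifying. They give a recollement of $A$ by $\Lambda$ and $E$, and a recollement by $\Lambda_1$ and $\Lambda_2$.
\end{prop}

\begin{proof}
For $e_2$, the map \eqref{strat} is $I\lten_{\Lambda_2}\Lambda_2\to I$, an isomorphism. We have $e_2Ae_2=\Lambda_2$ and $A/Ae_2A=E/I=\Lambda_1$.

For $e_1$, we must compute $\Lambda_2\lten_EI$. Since $M$ and $N$ are $\Tor$-independent, multiplication gives an isomorphism $\Lambda_1\lten_\Lambda\Lambda_2\cong E$ of right $\Lambda_2$-modules. Regard $N$ as an ideal of $\Lambda_2$. Then
\[
E\lten_{\Lambda_2}N\cong\Lambda_1\lten_\Lambda N\cong N\oplus(M\otimes_\Lambda N).
\]
So the multiplication map $E\lten_{\Lambda_2}N\to I$ is an isomorphism of left $E$-modules. The composite $\Lambda_2\to E\to\Lambda_2$ is the identity, and hence
\[
\Lambda_2\lten_EI\cong\Lambda_2\lten_{\Lambda_2}N\cong N.
\]
Under this isomorphism the product $e_2Ae_1\otimes e_1Ae_2\to e_2Ae_2$ becomes the inclusion $N\subset\Lambda_2$. Thus $Ae_1A$ is stratifying, with $e_1Ae_1=E$ and $A/Ae_1A=\Lambda_2/N=\Lambda$.
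\end{proof}

\begin{thm}\label{t:JH}
For each $d\in\Z$ there is an algebra with two simple modules and two stratifications, with local factors $B,C$ and $B',C'$, such that
\[
\cd(B)\cd(C)-\cd(B')\cd(C')=d\ell.
\]
\end{thm}

\begin{proof}
Choose $M$ with $\delta(M,N)=d$. The outer terms in Proposition \ref{p:two} are local, so both recollements are stratifications. Put $m=\dim M$ and $n=\dim N$. Then
\begin{align*}
\dim\Lambda\dim E-\dim\Lambda_1\dim\Lambda_2
&=\ell\bigl(\ell+m+n+\dim(M\otimes_\Lambda N)\bigr)-(\ell+m)(\ell+n)\\
&=\ell\,\delta(M,N).\qedhere
\end{align*}
\end{proof}

\section{Graded algebras}\label{s:graded}

In this section $A=\bigoplus_{w\ge0}A_w$ is graded, and $A_0$ has finite global dimension. The idempotents $e_1,\dots,e_n$ are chosen in $A_0$. We write $\D(\Gr A)$ for the derived category of graded modules, and $\D^b(\gr A)$ for the subcategory of complexes with finite-dimensional total cohomology.

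\subsection{The graded Euler form}
For $X\in\D^b(\gr A)$, let $\gdim X$ be the column vector with entries
\[
\sum_{p,w}(-1)^p\dim\bigl(H^p(X)_we_i\bigr)\,t^w\in\Z[t^{\pm1}].
\]
The \emph{graded Cartan matrix} $\Ca_A(t)$ has columns $\gdim P_j$. Its constant term $\Ca_{A_0}$ has determinant $\pm1$, so $\Ca_A(t)$ is invertible over $\Z[[t]]$. Define
\[
[X]=\Ca_A(t)^{-1}\,\gdim X\in\Z((t))^n.
\]
If $X$ is perfect, then $[X]$ is its class in the basis of projective modules, and its entries are Laurent polynomials.

For $X,Y\in\D^b(\gr A)$, the spaces $\Hom_A(X,Y[p])$ in the ungraded derived category are graded. We put
\[
\chi(X,Y)=\sum_{p,w}(-1)^p\dim\Hom_A(X,Y[p])_w\,t^w.
\]
A bar will denote the substitution $t\mapsto t^{-1}$.

\begin{lemma}\label{l:euler}
The series $\chi(X,Y)$ is a well-defined element of $\Z((t^{-1}))$, and
\[
\chi(X,Y)=\overline{[X]}^{\mathsf T}\,\gdim Y.
\]
\end{lemma}

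\begin{proof}
The formula is clear for graded projective $X$, and hence for perfect $X$.

Let $X$ be concentrated in internal degrees $\ge v$. The complex $X_v$ is perfect over $A_0$, and $X_v\lten_{A_0}A\to X$ is a quasi-isomorphism in degree $v$. Its cone lies in $\D^b(\gr A)$ and is concentrated in degrees $>v$. By iteration we obtain, for every $u$, a triangle $F\to X\to X'\to F[1]$ with $F$ perfect and $X'$ concentrated in degrees $\ge u$.

Now $[X']$ is divisible by $t^u$. Also, $X'$ has a projective resolution generated in degrees $\ge u$. If $Y$ is concentrated in degrees $\le h$, it follows that $\Hom_A(X',Y[p])_w=0$ for $w>h-u$. So in degrees $>h-u$, both sides of the formula are unchanged when $X$ is replaced by $F$. Let $u$ tend to infinity.
\end{proof}

We also need the well-known fact that rigid objects are gradable; compare \cite{Ro}. The following weak form suffices.

\begin{lemma}\label{l:gradable}
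Let $X\in K^b(\proj A)$ satisfy $\Hom_A(X,X[1])=0$. After multiplying the grading of $A$ by a positive integer, $X$ is isomorphic to a bounded complex of graded projective modules.
\end{lemma}

\begin{proof}
Write $X=(P,d)$, where each term $P^p$ is a sum of modules $e_iA$. The group $\prod_p\mathrm{Aut}_A(P^p)$ acts on the scheme of all differentials on $P$. The tangent space at $d$ consists of the chain maps $X\to X[1]$, and the differential of the orbit map has the null-homotopic ones as its image. By assumption this differential is surjective, so the orbit of $d$ is open.

The grading gives automorphisms $\theta_s$ of $A$ for $s\in k^\times$, and $\theta_s$-semilinear automorphisms of $P$. Conjugating $d$ by the latter yields a family of differentials $d_s$. The set of those $s$ for which $d_s$ lies in the orbit of $d$ is an open subgroup of $k^\times$, hence all of $k^\times$.

Let $H$ be the linear algebraic group of pairs $(\varphi,s)$, where $\varphi$ is a $\theta_s$-semilinear automorphism of the complex $X$. We have shown that $H\to k^\times$ is surjective. A maximal torus of $H$ then also maps onto $k^\times$. So $H$ has a one-parameter subgroup of the form $s\mapsto(\varphi_s,s^q)$ with $q\ge1$. Its weight spaces define a grading on $X$, compatible with $q$ times the grading of $A$.
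\end{proof}

\subsection{Multiplicativity}

\begin{thm}\label{t:graded}
For every recollement \eqref{R} of $A$, there are an integer $q\ge1$ and $\Z$-gradings on $B$ and $C$ such that
\[
\det\Ca_A(t^q)=\det\Ca_B(t)\cdot\det\Ca_C(t).
\]
In particular, $\cd(A)=\cd(B)\cd(C)$.
\end{thm}

\begin{proof}
Take the silting object $T\oplus U$ from (R3), and decompose
\[
T=X_1\oplus\dots\oplus X_c,\qquad U=X_{c+1}\oplus\dots\oplus X_n
\]
into indecomposable summands. By Lemma \ref{l:gradable}, we may rescale the grading of $A$ and assume that all $X_i$ are graded. It then suffices to prove the formula with $q=1$.

\smallskip
\emph{Step 1: a dual family.}
The dg endomorphism algebra $\mathcal E$ of $T\oplus U$ carries an internal grading. Its cohomology vanishes in positive cohomological degrees, so we may replace it by its truncation $\tau_{\le0}\mathcal E$. The algebra $H^0(\mathcal E)$ is basic and finite-dimensional, and its radical is homogeneous. Its simple modules, placed in degree zero, are therefore graded dg $\mathcal E$-modules.

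The functor $\RHom_A(T\oplus U,-)$ is an equivalence from $\D(\Gr A)$ to the derived category of graded dg $\mathcal E$-modules. The simple modules thus correspond to objects $L_1,\dots,L_n$ with
\[
\RHom_A(X_i,L_j)=\begin{cases}k&\text{if }i=j,\\0&\text{otherwise,}\end{cases}
\]
where $k$ sits in cohomological and internal degree zero. The $L_j$ lie in $\D^b(\gr A)$, because $T\oplus U$ generates $K^b(\proj A)$.

Let $L$ be the matrix with columns $\gdim L_j$. By Lemma \ref{l:euler}, the matrix with rows $\overline{[X_i]}^{\mathsf T}$ is inverse to $L$. Both matrices have entries in $\Z[t^{\pm1}]$. Hence $\det L=\pm t^m$ for some $m\in\Z$.

\smallskip
\emph{Step 2: grading the outer terms.}
For $i\le c$ put $Y_i=X_i$. For $i>c$, Bousfield localisation in $\D(\Gr A)$ gives a triangle
\[
Z_i\to X_i\to Y_i\to Z_i[1].
\]
Here $Z_i$ lies in the localising subcategory generated by the degree shifts of $T$, and $Y_i$ is right orthogonal to these shifts.

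After forgetting the grading, we have $Z_i\in\Tria T$ and, since $T$ is perfect, $Y_i\in T^\perp$. By (R1), this means $Y_i\cong i_*i^*(X_i)$. Thus $\bigoplus_{i>c}Y_i\cong i_*(B)$ as ungraded objects, and $Y_i\in\D^b(\gr A)$ by (R2).

In this way $C=\End_A(T)$ and $B=\End_A(i_*B)$ become graded algebras. Neither $T$ nor $i_*(B)$ has self-extensions in non-zero cohomological degrees, and $\RHom_A(T,i_*B)=0$. Therefore
\begin{equation}\label{gram}
\bigl(\chi(Y_i,Y_j)\bigr)_{i,j}=\begin{pmatrix}\Ca_C(t)&0\\ *&\Ca_B(t)\end{pmatrix}.
\end{equation}

\smallskip
\emph{Step 3: comparing determinants.}
Let $G$ be the matrix over $\Z((t))$ with columns $[Y_i]$. For $j>c$, the object $L_j$ lies in $T^\perp$, so $\RHom_A(Y_i,L_j)=\RHom_A(X_i,L_j)$ for all $i$. Together with Step 1 and Lemma \ref{l:euler}, this gives
\[
\overline G^{\mathsf T}L=\bigl(\chi(Y_i,L_j)\bigr)_{i,j}=\begin{pmatrix}1&0\\ *&1\end{pmatrix}.
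\]
Hence $\det\overline G=\pm t^{-m}$ and $\det G=\pm t^m$, with the same sign.

Let $D$ be the matrix with columns $\gdim Y_i$. Its entries are Laurent polynomials, and $D=\Ca_A(t)G$ over $\Z((t))$. So $\det D=\pm t^m\det\Ca_A(t)$.

By Lemma \ref{l:euler}, the matrix \eqref{gram} equals $\overline G^{\mathsf T}D$ over $\Z((t^{-1}))$. Its determinant is therefore $\det\Ca_A(t)$. This proves the first formula. All three determinants in it are Laurent polynomials, and putting $t=1$ gives the second.
\end{proof}

\subsection{Derived simplicity}

\begin{cor}\label{c:simple}
Suppose $r(A)=2$.
\begin{itemize}
\item[(a)] The product of the Cartan determinants of the factors of any stratification of $A$ equals $\cd(A)$.
\item[(b)] If $\det\Ca_A(t_0)\le0$ for some real $t_0>0$, then $A$ is derived simple.
\end{itemize}
\end{cor}

\begin{proof}
A stratification of $A$ involves at most one non-trivial recollement, so (a) follows from Theorem \ref{t:graded}. In a non-trivial recollement, $B$ and $C$ are local. Their graded Cartan determinants are then their Hilbert series, which are positive for $t>0$. This gives (b).
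\end{proof}

\begin{ex}
Let $A$ have radical square zero and two vertices. Suppose there are $a$ and $b$ loops at the two vertices, and $c$ and $d$ arrows in the two directions between them. For the grading by path length,
\[
\det\Ca_A(t)=(1+at)(1+bt)-cd\,t^2.
\]
So $A$ is derived simple whenever $cd>ab$.

On the other hand, the algebras of Theorem \ref{t:anydet} with non-positive determinant have two simple modules and are not derived simple. By Corollary \ref{c:simple}, they are not derived equivalent to any algebra graded as in this section.
\end{ex}

\begin{prop}\label{p:symmetric}
Suppose that $A$ is indecomposable and symmetric, and that $A_0$ is semisimple. Then $0$ and $A$ are the only stratifying ideals of $A$.
\end{prop}

\begin{proof}
The graded bimodules $A$ and $\Hom_k(A,k)$ are isomorphic and indecomposable as ungraded bimodules. They therefore differ by a degree shift \cite{GG}. So for some $a\ge0$ we have
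\begin{equation}\label{pal}
\Ca_A(t)=t^a\,\Ca_A(t^{-1})^{\mathsf T},
\end{equation}
and $e_iA_a$ is the simple socle of $e_iA$ for each $i$.

Let $AeA$ be stratifying and put $B=A/AeA$. We may assume $e=e_1+\dots+e_c$. Write $\Ca_A(t)$ in blocks $\Ca_{11},\Ca_{12},\Ca_{21},\Ca_{22}$ according to $1=e+(1-e)$.

For $j>c$, the module $e_jAeA\cong e_jAe\lten_{eAe}eA$ has a graded projective resolution by sums of shifts of $P_1,\dots,P_c$. Since $eA_0e$ is semisimple, the resolution can be chosen with finitely many generators in each internal degree. Hence there is a matrix $W$ over $\Z[[t]]$ with
\[
\begin{pmatrix}0\\ \Ca_B(t)\end{pmatrix}
=\begin{pmatrix}\Ca_{12}\\ \Ca_{22}\end{pmatrix}
-\begin{pmatrix}\Ca_{11}\\ \Ca_{21}\end{pmatrix}W.
\]
The constant term of $\Ca_{11}$ is the identity matrix, so
\[
\Ca_B(t)=\Ca_{22}-\Ca_{21}\Ca_{11}^{-1}\Ca_{12}.
\]
This is an identity over $\mathbb Q(t)$. It shows that $\Ca_B(t)$ inherits the symmetry \eqref{pal}.

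The constant term of $\Ca_B(t)$ is the identity matrix, and hence so is the coefficient of $t^a$. Thus for $j>c$ the socle of $e_jA$ is not contained in $e_jAeA$, which forces $e_jAeA=0$. We obtain $(1-e)Ae=0$, and then $eA(1-e)=0$ by \eqref{pal}. So $e$ is central. As $A$ is indecomposable, $e=0$ or $e=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKLY} L. Angeleri H\"ugel, S. Koenig, Q. Liu and D. Yang, \emph{Ladders and simplicity of derived module categories}, J. Algebra 472 (2017), 15--66.

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{CFX} H. Chen, M. Fang and C. Xi, \emph{Mirror-reflective algebras and Tachikawa's second conjecture}, arXiv:2211.08037.

\bibitem{CX} H. Chen and C. Xi, \emph{Good tilting modules and recollements of derived module categories}, Proc. London Math. Soc. 104 (2012), 959--996.

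\bibitem{CG} L. Chen and Q. Guo, \emph{The Cartan determinant conjecture for representation-finite Artin algebras}, arXiv:2610.14638.

\bibitem{DHM} S. P. Dutta, M. Hochster and J. E. McLaughlin, \emph{Modules of finite projective dimension with negative intersection multiplicities}, Invent. Math. 79 (1985), 253--291.

\bibitem{Ei} S. Eilenberg, \emph{Algebras of cohomologically finite dimension}, Comment. Math. Helv. 28 (1954), 310--319.

\bibitem{En} H. Enomoto, \emph{The Cartan determinant conjecture for representation-finite algebras}, arXiv:2608.23132.

\bibitem{GG} R. Gordon and E. L. Green, \emph{Graded Artin algebras}, J. Algebra 76 (1982), 111--137.

\bibitem{Ka} M. Kalck, \emph{Derived categories of quasi-hereditary algebras and their derived composition series}, arXiv:1603.06490.

\bibitem{LY} Q. Liu and D. Yang, \emph{Blocks of group algebras are derived simple}, Math. Z. 272 (2012), 913--920.

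\bibitem{OA} OpenAI, \emph{A counterexample to Tachikawa's second conjecture}, preprint (2026), github.com/openai/math.

\bibitem{QH} Y. Qin and Y. Han, \emph{Reducing homological conjectures by $n$-recollements}, Algebr. Represent. Theory 19 (2016), 377--395.

\bibitem{Ro} R. Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu 10 (2011), 713--751.

\bibitem{Se} J.-P. Serre, \emph{Local Algebra}, Springer, 2000.

\bibitem{Wi} G. V. Wilson, \emph{The Cartan map on categories of graded modules}, J. Algebra 85 (1983), 390--398.

\end{thebibliography}
\end{document}
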